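# Nim ⊚ Euclid and the Wythoff pairs: a short proof by alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchêne, Heinrich, Larsson and Parreau showed that the P-positions of the push-the-button game Nim ⊚ Euclid are the Wythoff pairs, with an infinite correction along the Fibonacci numbers. We give a short proof that quotes no other result. Along each orbit of $x\mapsto\lfloor\varphi x\rfloor+1$, every second pair of consecutive terms is a P-position, and every second pair is a Wythoff pair. The two alternations agree on every orbit except that of $0$.

## 1. The theorem

A position consists of two heaps. Their order is irrelevant, so we write it as $(x,y)$ with integers $0\le x\le y$.

- A **Nim** move decreases one heap.
- A **Euclid** move from $(x,y)$ with $x>0$ subtracts a positive multiple of $x$ from $y$, leaving it positive. As in [1], the only Euclid move from $(0,y)$ with $y>0$ is to $(0,0)$, and $(0,0)$ has no move.

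In **Nim ⊚ Euclid**, two players alternately make Nim moves until one of them spends a turn *pushing the button*. Pushing leaves the heaps unchanged and is allowed in any position, including $(0,0)$. Afterwards only Euclid moves are allowed. A player who cannot move loses.

A position is a *P-position* if the player to move loses under best play, and an *N-position* otherwise. Thus a position is a P-position exactly when it has no move to a P-position. By a position of Nim ⊚ Euclid we mean one in which the button has not yet been pushed.

Let $\varphi=(1+\sqrt5)/2$, an irrational number with $\varphi-1/\varphi=1$. Put $a_n=\lfloor\varphi n\rfloor$. The *Wythoff pairs* are the elements of
$$W=\{(a_n,\;a_n+n):n\ge0\}.$$
Put $u_k=F_{k+1}-1$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. Equivalently,
$$u_0=u_1=0,\qquad u_{k+2}=u_k+u_{k+1}+1 .$$

**Theorem** ([1, §3.1]). *The set of P-positions of Nim ⊚ Euclid is*
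$$\Bigl(W\setminus\{(u_{2k},u_{2k+1}):k\ge0\}\Bigr)\;\cup\;\{(u_{2k+1},u_{2k+2}):k\ge0\}.$$

## 2. Previous work and what is new

The only earlier proof I know is the original one in [1]. It starts from the displayed set and verifies it, treating the Wythoff pairs and the exceptional pairs separately. It uses four ingredients:

1. the solution of Euclid, quoted from Cole and Davie [2];
2. the complementarity of the two Wythoff sequences, quoted from Wythoff [3];
3. the identity $a_n+n=\lceil\varphi a_n\rceil$ for $n\ge1$, also quoted;
4. two estimates from Binet's formula, one for the deleted pairs and one for the inserted pairs.

The appendix of [1] separately proves a recursive description of the P-positions, but does not derive the explicit one from it.

The contribution of this note is a simpler proof. We first solve the game by pairing off the orbits of one map, so the pairs partition the non-negative integers by construction. One linear identity, equation (3) below, then shows that Wythoff pairs alternate along the same orbits, and it also yields the Fibonacci recurrence. Ingredients 2 and 4 are not needed, and ingredient 3 reduces to the inequality $1<\varphi$. We include the usual short proof of ingredient 1, so nothing is quoted. The exceptional pairs come out of the argument and need no estimates of their own.

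Several of the tools are classical. The orbit decomposition is a *dispersion* in the sense of Kimberling [4], and the alternation resembles that in the rows of Morrison's Wythoff array [5]. The recurrence in Lemma 3(b) is recorded for a closely related array in [6]. The check of moves in Lemma 2 is the standard one, also used in [1].

## 3. Proof

Let
$$f(x)=\lfloor\varphi x\rfloor+1,$$
the least integer greater than $\varphi x$.

**Lemma 1** (Cole and Davie). *In Euclid, $(x,y)$ is a P-position if and only if $y\le\varphi x$. Hence pushing the button wins if and only if $y<f(x)$.*

*Proof.* This is clear if $x=0$ or $x=y$. Otherwise use induction on $x+y$. If $y<\varphi x$, the only move is to $(y-x,x)$, which is an N-position because $y-x<x/\varphi$. If $y>\varphi x$, consider the interval $(x/\varphi,\varphi x)$. It has length $x$ and irrational endpoints, so it contains an integer $z\equiv y\pmod x$. Lowering $y$ to $z$ reaches a P-position. ∎

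Since $f$ is injective and $f(x)>x$, the non-negative integers split into disjoint *chains* $x,f(x),f(f(x)),\dots$, each starting at a number that is not a value of $f$. Call the pairs $(x,f(x))$ *links*, and number the links of each chain $1,2,3,\dots$ in order. Here are the first three chains, with the odd-numbered links drawn double:
$$
\begin{aligned}
&0\Rightarrow1\to2\Rightarrow4\to7\Rightarrow12\to\cdots\\
&3\Rightarrow5\to9\Rightarrow15\to25\Rightarrow41\to\cdots\\
&6\Rightarrow10\to17\Rightarrow28\to46\Rightarrow75\to\cdots
\end{aligned}
$$

**Lemma 2.** *The P-positions of Nim ⊚ Euclid are the odd links.*

*Proof.* Each $x\ge0$ lies in exactly one odd link. Its partner $x'$ in that link satisfies $x'\le f(x)$.

From an odd link, pushing loses by Lemma 1. No Nim move reaches another odd link, since each heap determines its partner.

In any other position $(x,y)$ we have $y\ne x'$. If $y>x'$, lowering $y$ to $x'$ reaches an odd link. If $y<x'$, then $y<f(x)$ and pushing wins. The lemma follows by induction on $x+y$. ∎

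It remains to locate the Wythoff pairs on the chains.

**Lemma 3.**

(a) *Every Wythoff pair except $(0,0)$ is a link.*

(b) *The link following a link $(x,y)$ is $(y,x+y+1)$, and exactly one of the two is a Wythoff pair.*

(c) *If a chain starts at $x>0$, its first link is a Wythoff pair.*

*Proof.* For a position $(x,y)$, put
$$t(x,y)=\varphi\,(y-\varphi x)=\varphi\,(y-x)-x .$$
The two expressions agree because $\varphi^2=\varphi+1$. By definition, $(x,y)$ is a link when $0<y-\varphi x\le1$, and a Wythoff pair when $x=\lfloor\varphi(y-x)\rfloor$. That is,
$$(x,y)\text{ is a link}\iff 0<t(x,y)\le\varphi,\tag{1}$$
$$(x,y)\in W\iff 0\le t(x,y)<1.\tag{2}$$

(a) This follows from (1) and (2), since $t$ vanishes only at $(0,0)$.

(b) Using the second expression for $t$ and then the first, we get
$$t(y,\,x+y+1)=\varphi\,(x+1)-y=\varphi-\frac{t(x,y)}{\varphi}.\tag{3}$$
The map $s\mapsto\varphi-s/\varphi$ sends $(0,\varphi]$ into itself, so $(y,x+y+1)$ is a link by (1). This map is strictly decreasing and fixes $1$. Also $t(x,y)\neq1$, because $t(x,y)$ is irrational when $y>x$. So exactly one of the two links has $t<1$, and (2) applies.

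(c) As $x$ is not a value of $f$, the sequence $a_0,a_1,\dots$ omits $x-1$. This sequence starts at $0$ and increases in steps of $1$ or $2$, so $x=a_n$ for some $n\ge1$. By (a), the Wythoff pair $(a_n,a_n+n)$ is the link that starts at $x$. ∎

**Proof of the Theorem.** On a chain that does not start at $0$, Lemma 3(b) and (c) show that the Wythoff pairs are exactly the odd links.

The remaining chain has first link $(0,1)=(u_1,u_2)$, which is not a Wythoff pair. By Lemma 3(b), its $j$-th link is $(u_j,u_{j+1})$, and its Wythoff pairs are exactly its even links.

By Lemma 3(a), the only other Wythoff pair is $(0,0)=(u_0,u_1)$. So the set of all odd links is obtained from $W$ by deleting the pairs $(u_{2k},u_{2k+1})$ and inserting the pairs $(u_{2k+1},u_{2k+2})$, for $k\ge0$. By Lemma 2, this is the set of P-positions. ∎

## 4. Two by-products

**The recursive description in [1].** List the odd links as $(A_n,B_n)$, $n\ge0$, with $A_n$ increasing. They partition the non-negative integers and $A_n<B_n$. Hence $A_n$ is the least non-negative integer not occurring in an earlier pair. Moreover $B_n=f(A_n)$, which is $1$ for $n=0$ and $\lceil\varphi A_n\rceil$ for $n\ge1$.

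**The source of the exceptions.** Suppose both heaps must stay positive throughout the game. The proof of Lemma 2 applies unchanged to the chains of positive integers. These are the same as before, except that the first chain now starts with the Wythoff pair $(1,2)$. The P-positions of this variant are therefore exactly the nonzero Wythoff pairs. In particular, those pairs partition the positive integers, which recovers Wythoff's complementarity theorem. Allowing an empty heap adds the single link $(0,1)$ and reverses the parity along one chain, and this accounts for the whole Fibonacci correction.

## References

[1] E. Duchêne, M. Heinrich, U. Larsson and A. Parreau, *The switch operators and push-the-button games: a sequential compound over rulesets*, Theoret. Comput. Sci. 715 (2018), 71–85; arXiv:1707.07966.

[2] A. J. Cole and A. J. T. Davie, *A game based on the Euclidean algorithm and a winning strategy for it*, Math. Gazette 53 (1969), 354–357.

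[3] W. A. Wythoff, *A modification of the game of Nim*, Nieuw Arch. Wisk. 7 (1907), 199–202.

[4] C. Kimberling, *Interspersions and dispersions*, Proc. Amer. Math. Soc. 117 (1993), 313–321.

[5] D. R. Morrison, *A Stolarsky array of Wythoff pairs*, in: A Collection of Manuscripts Related to the Fibonacci Sequence, Fibonacci Association, 1980, 134–136.

[6] The On-Line Encyclopedia of Integer Sequences, entry A175004, *Interspersion related to the Wythoff Array*, https://oeis.org/A175004.
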